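\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{remarkk}[theo]{Remark}
\newenvironment{rem}{\begin{remarkk}\rm}{\end{remarkk}}
\newtheorem{definition}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\Proof}{\noindent{\em Proof. }}
\newcommand{\QED}{\hfill Q.E.D.\par\medskip}

\begin{document}
\title{How many surfaces are isogenous to a product?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The curves of a given genus form a single family. For surfaces of
general type with given $\chi$ and $K^2$ the number of families is
finite, by Gieseker's theorem, but it is very hard to determine.
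Catanese bounded it by $y^{77y^2}$ for regular surfaces with $K^2=y$
(\cite{cat92}). He later singled out a class for which the question
becomes one about finite groups: the surfaces {\em isogenous to a
(higher) product}, i.e., the free quotients $S=(C_1\times C_2)/G$ of a
product of two curves of genus at least two. They fill up connected
components of the moduli space (\cite{cat00}, \cite{cat03}).

Bauer and Catanese began the classification of these components in
\cite{BC}, with the case where $p_g=q=0$ and $G$ is abelian. Their
motivation was Mumford's question whether a computer can classify the
surfaces with $p_g=0$, and they wanted to exhibit how large the number
of components is. They also pointed out the obstacle in the non abelian
case, namely Hurwitz equivalence of systems of generators. With the help
of computers the classification was later completed for $\chi=1$
(\cite{BCG}, \cite{CP}, \cite{Pe}) and for regular surfaces with
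$\chi=2$ (\cite{Gl}).

For large $\chi$ a list is out of reach, and one asks instead how many
components there are and what most of them look like. Garion and
Penegini found sequences of groups giving polynomial growth (\cite{GP}).
L\"onne and Penegini obtained superpolynomial lower bounds, of stretched
exponential type in their second paper, which uses the groups
$(\ZZ/2\ZZ)^k$ (\cite{LP1}, \cite{LP2}). These works treat special
groups and special values of $\chi$. To our knowledge no upper bound
adapted to the whole class was known.

In this paper we answer both questions, with no restriction on the
group, on the irregularity, or on the type of the action. Let $N(x)$ be
the number of connected components of the moduli space consisting of
surfaces isogenous to a product with $\chi\leq x$, and let $N_q(x)$ be
the number of those with irregularity $q$.

\begin{theo}\label{count} As $x\to\infty$ we have
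$$N(x)=4^{(1+o(1))\sqrt{5x}},\qquad N_0(x)=4^{(1+o(1))\sqrt{4x}},$$
and $N_q(x)=4^{(1+o(1))\sqrt{5x}}$ for every fixed $q\geq1$. The same
formulae hold for the number of isomorphism classes of the fundamental
groups of these surfaces.
\end{theo}

Thus $\mathrm{Aut}(\HH\times\HH)$ contains $2^{(1+o(1))\sqrt{5e}}$
isomorphism classes of reducible cocompact torsion free lattices with
Euler number at most $e$. Our second result is a classification up to an
exponentially small proportion of exceptions.

\begin{theo}\label{typical} For each $\eta>0$ there is $c>0$ such that
the following holds for all large $x$.

1) Apart from a proportion at most $e^{-c\sqrt x}$, the components
counted by $N_0(x)$ are of unmixed type with $G$ abelian, and one of the
coverings $C_i\to\PP^1$ has exactly three branch points. Their dimension
lies between $(1-\eta)\sqrt{4x}$ and $(1+\eta)\sqrt{4x}$.

2) Apart from a proportion at most $e^{-c\sqrt x}$, the components
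counted by $N(x)$ are of unmixed type, the centre of $G$ has index $4$,
and one of the coverings $C_i\to C_i/G$ has an elliptic base and a
single branch point, of index $2$. Their dimension lies between
$(1-\eta)\sqrt{5x}$ and $(1+\eta)\sqrt{5x}$. The same holds for
$N_q(x)$, for every fixed $q\geq1$.
\end{theo}

For $p_g=q=0$ the abelian groups account for a minority of the families.
By 1), they account for almost all regular families when $\chi$ is
large. The number $5$ in the irregular case comes from the fact that two
random elements of a non abelian group commute with probability at most
$5/8$.

The main difficulty is the upper bound. The dominant coverings have a
number of branch points comparable with $|G|$, so that a typical
conjugacy class occurs only a few times. The stabilization theorems for
Hurwitz equivalence (Conway and Parker, cf.\ \cite{FV}; \cite{DT},
\cite{CLP}) concern a fixed group, and do not apply in this range. In
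section 3 we prove a normal form which is uniform in the group. In
section 4 we determine the groups which make the resulting bound
largest. Section 5 contains the upper bounds, and section 6 the examples
which attain them.

Our results are asymptotic and the error terms are not explicit. In
particular they do not decide Mumford's question, nor the other problem
recalled in \cite{BC}, the existence of a surface of general type
homeomorphic to $\PP^1\times\PP^1$ (see \cite{BR}, \cite{Sz} for recent
progress).

\section{Basic invariants and generating vectors}

Throughout, $G$ is a finite group and $n$ is its order.

\begin{definition} A {\bf generating vector} of $G$ of genus $h$ is a
sequence
$$V=(a_1,\dots,a_r;\alpha_1,\beta_1,\dots,\alpha_h,\beta_h)$$
of generators of $G$ with $a_j\neq1$ and
$a_1\cdots a_r\prod_i[\alpha_i,\beta_i]=1$. The $a_j$ are its {\bf
branch elements}, and the pairs $(\alpha_i,\beta_i)$ its {\bf handles}.
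If $m_j$ is the order of $a_j$, its {\bf signature} is
$(h;m_1,\dots,m_r)$ and its {\bf area} is
$$\mu=2h-2+\sum_j\Bigl(1-\frac1{m_j}\Bigr).$$
We let $\Sigma(V)$ consist of $1$ and of all conjugates of powers of the
$a_j$. Two vectors are {\bf disjoint} if
$\Sigma(V_1)\cap\Sigma(V_2)=\{1\}$.
\end{definition}

A generating vector lists the monodromy of a $G$-covering $C\to C/G$ on
a standard basis of the fundamental group of the punctured base. We have
$2g(C)-2=n\mu$. We always assume $\mu>0$, so that
\begin{equation}\label{basic}
\mu\geq\frac1{42},\qquad 4h+r\leq2\mu+4 .
\end{equation}
Two vectors are {\em equivalent} if they differ by an orientation
preserving homeomorphism of the punctured base fixing the base point.
Examples are the {\em Hurwitz moves} on adjacent branch elements,
$$(a,b)\mapsto(b,b^{-1}ab),\qquad (a,b)\mapsto(aba^{-1},a).$$
They make sense for any sequence in $G$. They allow us to move an entry
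unchanged to any position, at the cost of conjugating the entries which
it passes. This is what we mean by {\em moving} an entry.

We use the following results of \cite{cat00} and \cite{cat03} (see also
\cite{BC}, section 2). All realizations $S=(C_1\times C_2)/G$ are taken
to be minimal, i.e., the subgroup $G^0$ preserving the factors acts
faithfully on both of them.

\begin{itemize}
\item The surfaces in the connected component of $S$ are all isogenous
to a product, with the same group and the same signatures.

\item A surface of {\em unmixed} type ($G=G^0$) is given by two disjoint
generating vectors $V_1,V_2$ of $G$, and every such pair occurs. Its
component depends only on the equivalence classes of $V_1,V_2$. It has
dimension $\sum_i(3h_i-3+r_i)$, and
\begin{equation}\label{chi}
\chi(S)=\tfrac14\,n\mu_1\mu_2,\qquad q(S)=h_1+h_2 .
\end{equation}

\item For a surface of {\em mixed} type the component is determined by
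the pair $G^0\subset G$ and the class of one generating vector of $G^0$.
Here $\chi(S)=|G^0|\mu^2/8$.
\end{itemize}

We need two results on finite groups. First, there are at most
$\exp(O(\log^3y))$ groups of order at most $y$ (\cite{MN}; this relies
on the classification of finite simple groups). Second, if $A,B$ are
finite subsets of a group and some element of $AB$ has only one
expression $ab$ with $a\in A$, $b\in B$, then $|AB|\geq|A|+|B|-1$
(Kemperman, \cite{Ke}).

For $a,b\geq0$ put $\varphi(a,b)=(a+b)\log(a+b)-a\log a-b\log b$. This
function is continuous, homogeneous of degree one and non decreasing in
each variable. The number of multisets of size at most $a$ in a set with
$b$ elements is $\binom{a+b}a\leq e^{\varphi(a,b)}$. We recall a
standard estimate.

\begin{lemma}\label{entropy} We have $\varphi(a,b)\leq\sqrt{ab}\,\log4$.
For $a,b>0$ equality holds only if $a=b$.
\end{lemma}

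\Proof Assume $a+b=1$ and set $y=(a-b)^2$. Then
$\varphi/\log2=1-\sum_{j\geq1}b_jy^j$ and
$2\sqrt{ab}=1-\sum_{j\geq1}c_jy^j$, where
$$b_j=\frac1{j(2j-1)\log4},\qquad c_j=\frac{\binom{2j}j}{(2j-1)4^j},
\qquad\sum b_j=\sum c_j=1 .$$
For $j\geq2$ we have $j\binom{2j}j4^{-j}\geq3/4>1/\log4$, so $c_j>b_j$.
Hence $2\sqrt{ab}-\varphi/\log2=\sum_{j\geq2}(c_j-b_j)(y-y^j)$, which is
positive for $0<y<1$. \QED

\section{Hurwitz equivalence of long generating vectors}

For a sequence $B=(b_1,\dots,b_s)$ in $G$, let $W(B)$ be the set of all
products $b_{i_1}\cdots b_{i_j}$ with $i_1<\dots<i_j$, the empty product
included. Putting an element $a$ in front of $B$ replaces $W=W(B)$ by
$W\cup aW$. We shall make $W$ grow by an averaging argument familiar
from zero sum problems (cf.\ \cite{Ol}).

\begin{lemma}\label{growth} Let $W,X\subset G$ be non empty with
$|X|\geq2|W|$. Then $|W\cup aW|\geq\frac32|W|$ for some $a\in X$.
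\end{lemma}

\Proof Since $\sum_{a\in G}|W\cap aW|=|W|^2$, some $a\in X$ has
$|W\cap aW|\leq|W|/2$. \QED

Starting from $W=\{1\}$, such a step can be made at most
$\ell:=\lfloor\log_{3/2}n\rfloor$ times.

\subsection{The handles}

Our first step is to make most handles trivial. The pigeonhole argument
of \cite{DT} leaves about $n$ non trivial handles, which is too many for
our purpose.

\begin{prop}\label{handles} Every generating vector is equivalent to one
with the same branch elements in which all handles after the first $H$
are equal to $(1,1)$. Here $H=O(\sqrt{n\log n})$, with an absolute
constant.
\end{prop}

\Proof We work in the subsurface of genus $h$ with one boundary
component which carries the handles, and use homeomorphisms fixing its
boundary. A non empty product $\alpha_{i_1}\cdots\alpha_{i_j}$ with
increasing indices is the monodromy of a non separating simple loop.
Moreover, if $j\leq h'$, a homeomorphism supported on the first $h'$
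handles turns $\alpha_{h'}$ into $\alpha_1\cdots\alpha_j$. Indeed, two
non separating arcs with the same ordered endpoints on the boundary
differ by a homeomorphism.

Suppose that no non separating simple closed curve has trivial
monodromy. Then, in every standard basis, all the above products are
different from $1$. In particular the elements $\alpha_1\cdots\alpha_j$,
$1\leq j\leq h'$, are distinct. So we can choose $\alpha_{h'}$ among
$h'$ different values without touching the later handles.

We choose $\alpha_h,\alpha_{h-1},\dots$ in this way, following lemma
\ref{growth}, as long as $h'\geq h/2$. This produces
$t=\lfloor h/(2\ell)\rfloor$ consecutive segments $B_1,\dots,B_t$ of
$(\alpha_1,\dots,\alpha_h)$ with $|W(B_i)|>h/4$. No non empty ordered
product is $1$, so Kemperman's theorem applies repeatedly and gives
$$n\geq|W(B_1)\cdots W(B_t)|\geq t\,(h/4-1).$$
Hence $h\leq H_0$ for some $H_0=O(\sqrt{n\log n})$.

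If $h>H_0$ we can therefore arrange $\alpha_h=1$, and continue with the
first $h-1$ handles. In the end $\alpha_i=1$ for all $i>H_0$. On these
handles the monodromy extends to a handlebody, whose homeomorphisms
realize all Nielsen transformations of the elements $\beta_i$, $i>H_0$.
If more than $\log_2n$ of these are non trivial, one of them lies in the
subgroup generated by the others, and can be made trivial. After
reordering them, $H=H_0+\log_2n$ works. \QED

\subsection{Large conjugacy classes}

Fix a total order on $G$. A sequence is {\em standard} if equal entries
are consecutive, and the values appear by decreasing multiplicity, those
of equal multiplicity in increasing order. A standard sequence is
determined by the multiset of its entries. For any sequence $U$, let
$\nu(U)$ be the largest multiplicity of an element in a sequence
obtained from $U$ by Hurwitz moves.

\begin{lemma}\label{standard} Every sequence $U$ is Hurwitz equivalent
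to a standard one.
\end{lemma}

\Proof Let $g_1$ be the least element which occurs $\nu(U)$ times in an
equivalent sequence. Move its copies to the front, and let $U'$ be the
remainder. By maximality, $g_1$ occurs in no sequence equivalent to
$U'$, and $\nu(U')\leq\nu(U)$. Repeat with $U'$, obtaining $g_2$, and so
on. If $\nu(U')=\nu(U)$, then $g_2$ was a candidate at the first step,
so $g_2>g_1$. \QED

Together with proposition \ref{handles} this gives a first, crude bound.

\begin{cor}\label{crude} There are at most
$n^{2\min(h,H)}\binom{r+n}r$ equivalence classes of generating vectors
of genus $h$ with $r$ branch elements.
\end{cor}

We want to replace $n$ in the binomial coefficient by the number of
conjugacy classes. The next lemma shows that large classes force
repetitions.

\begin{lemma}\label{repeat} Let $\delta>0$ and $\Lambda\geq1$. There is
$M=M(\delta,\Lambda)$ with the following property, for $n$ large in
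terms of $\delta$ and $\Lambda$. If $U$ has length at least $\delta n$
and each entry has more than $M$ conjugates, then $\nu(U)>\Lambda$.
\end{lemma}

\Proof Put $t=\lceil5\Lambda^2/\delta\rceil$ and
$M=\lceil t/\delta\rceil$, and let $n$ be so large that
$t(\ell+1)\leq\delta n/2$. Suppose that $\nu(U)\leq\Lambda$. Fewer than
$n/M$ classes occur in $U$, so some class $\mathcal C$ contains $t$ of
the entries. We mark them. The marks follow the entries under Hurwitz
moves, so marked entries stay in $\mathcal C$.

Working from the right end, we build $t$ consecutive segments
$(c_i,B_i)$. Here $c_i$ will be a marked entry, and $B_i$ a sequence of
at most $\ell$ unmarked entries with $|W(B_i)|>\delta n/(4\Lambda)$. At
every moment at least $\delta n/2$ unmarked entries are still unused.
Since $\nu(U)\leq\Lambda$, they take at least $\delta n/(2\Lambda)$
values. So, as long as $|W(B_i)|\leq\delta n/(4\Lambda)$, lemma
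\ref{growth} provides one which enlarges $W(B_i)$ by a factor $3/2$, and
we move it to the front of $B_i$. When $B_i$ is complete, we move an
unused marked entry in front of it. These moves do not affect the part
already built.

We now carry $c_i$ across $B_i$, using at each step either of the two
Hurwitz moves. In this way it becomes $w^{-1}c_iw$ for any prescribed
$w\in W(B_i)$. These elements form a subset
$\mathcal C_i\subset\mathcal C$ with
$$|\mathcal C_i|\geq\frac{|W(B_i)|}{|C_G(c_i)|}
>\frac{\delta}{4\Lambda}\,|\mathcal C| .$$
Since $t\delta/(4\Lambda)>\Lambda$, some element lies in more than
$\Lambda$ of the sets $\mathcal C_i$. The moves in different segments
are independent, so $\nu(U)>\Lambda$, a contradiction. \QED

\subsection{Small conjugacy classes}

A block of branch elements with trivial product can be conjugated
freely. This is a basic step in the theorem of Conway and Parker (cf.\
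\cite{FV}). We need a version modulo a normal subgroup.

\begin{lemma}\label{block} Let $Z$ be a normal subgroup of $G$. Let $U$
be a block of consecutive branch elements of a generating vector, with
product in $Z$. Assume that the remaining entries, handles included,
generate $G/Z$. Then for each $g\in G$ there is an equivalent vector in
which $U$ is conjugated by an element of $gZ$, and each of the other
branch elements by an element of $Z$.
\end{lemma}

\Proof Let $D$ be a disc containing exactly the punctures of $U$, joined
to the base point by a path $p$ which the loops of $U$ follow. Let $X$
be the punctured base with the punctures in $D$ filled in. Modulo $Z$,
the monodromy outside $D$ extends to a surjection $\pi_1(X)\to G/Z$.

Push $D$ along a loop $\gamma$ in $X$. This gives a homeomorphism $f$
which is the identity on $D$. On $X$ it is isotopic to the identity,
relative to the base point and to neighbourhoods of the other punctures.
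If $p'$ is a path outside $D$ leading to such a neighbourhood, then
$f(p')p'^{-1}$ is trivial in $\pi_1(X)$, so its monodromy lies in $Z$.
On the other hand $f(p)p^{-1}$ is homotopic in $X$ to $p\gamma p^{-1}$,
whose monodromy modulo $Z$ can be prescribed. \QED

We can now prove the main result of this section.

\begin{theo}\label{normal} Fix $d$, $A$ and $\varepsilon>0$. There are
$b$ and $n_0$ with the following property. Let $G$ be generated by $d$
elements, with $n\geq n_0$, and let $T$ be a set of representatives of
its conjugacy classes. Then every generating vector with $r\leq An$, of
any genus, is equivalent to one whose branch elements form a sequence
$(U_1,U_2,U_3)$, where

1) $U_1$ is a non decreasing sequence in $T$;

2) $U_2$ is standard and takes at most $\varepsilon n$ values;

3) $U_3$ has length at most $b$;

\noindent and whose handles after the first $H$ are trivial.
\end{theo}

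\Proof Let $\Lambda=\lceil2A/\varepsilon\rceil$ and
$M=M(\varepsilon/2,\Lambda)$. Call an element {\em small} if it has at
most $M$ conjugates. Let $Z$ be the intersection of all subgroups of
index at most $M$. It is normal and centralizes every small element. Its
index $m$ is bounded in terms of $d$ and $M$, because $G$ has at most
$(M!)^d$ homomorphisms to $\mathfrak S_M$. We write $\bar a$ for the
image of $a$ in $G/Z$.

For each conjugacy class of $G/Z$ we reserve $m^2+1$ of the small branch
elements lying over it, or all of them if there are fewer. At most
$m(m^2+1)$ entries are reserved. We treat the other small entries one at
a time, in the order of their representatives in $T$.

Suppose that the first $j-1$ positions are settled, and move the next
entry $a$ to position $j$. Among the reserved entries lying over the
class of $\bar a$, some $m+1$ have the same image. Move them, the
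leftmost first, to the positions $j+1,\dots,j+m+1$. The block in
positions $j+1,\dots,j+m$ has product in $Z$. The remaining entries
generate $G/Z$, thanks to the entry in position $j+m+1$. By lemma
\ref{block} we can give all entries of this block the image $\bar a$.

Now lemma \ref{block} applies for the same reasons to the block in
positions $j,\dots,j+m-1$. It lets us replace $a$ by any conjugate, in
particular by its representative in $T$. In both applications the small
entries outside the block are unchanged, since $Z$ centralizes them. So
the first $j$ positions are settled. In the end we obtain $U_1$.

Next, move the entries which are not small to the positions following
$U_1$. The reserved entries are left at the end and form $U_3$. To the
middle part apply the procedure of lemma \ref{standard}, obtaining
$U_2$. At most $r/\Lambda\leq\varepsilon n/2$ of its values have
multiplicity greater than $\Lambda$. The remainder after these values
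has $\nu\leq\Lambda$, so its length is less than $\varepsilon n/2$ by
lemma \ref{repeat}. This proves 2). Finally apply proposition
\ref{handles}. \QED

\section{The case: one covering has bounded area}

In this section $G$ runs through a sequence of groups with $n\to\infty$,
and we pass to subsequences freely. For a finite group $F$, let $k(F)$
be the number of its conjugacy classes. Then $\cp(F)=k(F)/|F|$ is the
proportion of commuting pairs. If the centre has index $j$, then
$\cp(F)\leq\frac12+\frac1{2j}$. For $F$ non abelian we have $j=4$ or
$j\geq6$, and therefore (cf.\ \cite{Gu})
\begin{equation}\label{58}
\cp(F)\leq\tfrac58,\qquad\mbox{and}\quad\cp(F)\leq\tfrac7{12}
\quad\mbox{unless } j=4 .
\end{equation}
The following lemma is a variant, for boundedly generated groups, of a
theorem of P.~M.~Neumann (\cite{Ne}).

\begin{lemma}\label{structure} Assume that the groups $G$ are generated
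by $d$ elements. Along a subsequence, one of the following holds:

a) $k(G)=o(n)$;

b) $G$ has a normal subgroup $F$ of constant index $i$, whose centre has
bounded index, and $k(G)/n=\cp(F)/i^2+o(1)$.

\noindent In both cases, for each fixed $L$, only $o(n)$ conjugacy
classes consist of elements of order at most $L$.
\end{lemma}

\Proof Let $Z_M$ be the intersection of the subgroups of index at most
$M$, and let $F_M$ be its centralizer. The normal subgroups $F_M$
increase with $M$. An element outside $F_M$ has more than $M$
conjugates, so such elements form fewer than $n/M$ classes. By a
diagonal argument we may assume that, for each $M$, the index $[G:F_M]$
is eventually constant or tends to infinity. If it tends to infinity for
all $M$, we are in case a).

Otherwise choose $M_0$ with the least limit $i$, and put $F=F_{M_0}$.
The subgroup $Y=F\cap Z_{M_0}$ is central in $F$ and has bounded index.
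For each $M\geq M_0$ we eventually have $F_M=F$. Hence $|C_G(g)|=o(n)$
uniformly for $g\notin F$, and only $o(n)$ classes lie outside $F$.
Counting commuting pairs gives $n\,k(G)=\cp(F)|F|^2+o(n^2)$, which is
b).

By Schreier's formula the abelian group $Y$ has boundedly many
generators. So $y^{L!}=1$ has boundedly many solutions in $Y$. Two
elements of $F$ of order at most $L$ in the same coset of $Y$ differ by
such a solution. Thus $F$ has boundedly many elements of order at most
$L$, and the last assertion follows. \QED

Let $V_2$ be a generating vector of $G$. We call $g\neq1$ {\em
admissible} if $\langle g\rangle\cap\Sigma(V_2)=\{1\}$, and denote by
$k$ the number of conjugacy classes of admissible elements. A vector
$V_1$ is disjoint from $V_2$ exactly when all its branch elements are
admissible.

\begin{prop}\label{ratio} Assume that the areas $\mu_2$ are bounded and
that $k/(n\mu_2)$ tends to a limit $\rho$.

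1) We have $\rho\leq5/4$. If $\rho>7/6$, then along a subsequence $V_2$
has signature $(1;2)$ and the centre of $G$ has index $4$.

2) If the vectors $V_2$ have genus $0$, then $\rho\leq1$. If moreover
$\rho>2/3$, then along a subsequence $G$ is abelian and $V_2$ has three
branch elements.
\end{prop}

\Proof By (\ref{basic}) the groups are boundedly generated. We may
assume $\rho>0$, so we are in case b) of lemma \ref{structure}. The
covering $C_2\to C_2/F$ has area $\mu'=i\mu_2$. Along a subsequence
$\cp(F)/\mu'$ has a limit $\rho'$, and
$$\rho\leq\rho'/i .$$
Let $(h';m_1,\dots,m_s)$ be the signature of this covering. We may
assume that $h'$ and $s$ are constant, and that each $m_j$ is constant
or tends to infinity.

a) ${\bf h'\geq2}$, {\bf or} ${\bf h'=1}$ {\bf and} ${\bf s\geq2}$. Then
$\mu'\geq1$, so $\rho'\leq1$.

b) ${\bf h'=s=1}$. The branch element is a non trivial commutator, so
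$F$ is not abelian and (\ref{58}) applies. If $m_1\geq3$, then
$\rho'\leq15/16$. If $m_1=2$, then $\rho'\leq5/4$, and $\rho'>7/6$
forces the centre of $F$ to have index $4$.

c) ${\bf h'=0}$. We claim that at least three of the $m_j$ tend to
infinity. Suppose not. The group $F$ is generated by any $s-1$ of its
branch elements, hence by one branch element $a$ together with boundedly
many elements of bounded order. Its commutator subgroup has bounded
order by Schur's theorem, since its centre has bounded index. So
$\langle a\rangle$ has index at most some constant $L$ in $G$. An
element of order greater than $L$ has a non trivial power in
$\langle a\rangle\subset\Sigma(V_2)$, and is not admissible. By lemma
\ref{structure} we get $k=o(n)$, contradicting $\rho>0$.

By the claim, $\mu'\geq1-o(1)$, and $\mu'\geq\frac32-o(1)$ if $s\geq4$.
Thus $\rho'\leq1$, and $\rho'>2/3$ forces $s=3$ and $F$ abelian.

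In all cases $\rho'\leq5/4$. So either $\rho\leq5/8$, or $i=1$ and
$F=G$. Both statements now follow from a), b) and c). \QED

\section{The moduli of surfaces isogenous to a product with
$\chi\leq x$}

In the unmixed case we number the factors so that $\mu_1\geq\mu_2$.

\begin{prop}\label{reduce} There is a constant $C$ such that, with at
most $4^{(1+o(1))\sqrt x}$ exceptions, the components with $\chi\leq x$
are of unmixed type and satisfy
\begin{equation}\label{range}
\mu_2<36,\qquad C^{-1}\sqrt x\leq n\leq C\sqrt x .
\end{equation}
\end{prop}

\Proof By (\ref{basic}) and the formulae for $\chi$, every generating
vector which occurs satisfies $n=O(x)$, $hn=O(x)$ and $rn\leq A_0x$,
with $A_0$ an absolute constant. (In the mixed case we write $n$ for
$|G^0|$.) So there are $\exp(O(\log^3x))$ choices for the groups and for
the numbers $h$, $r$. Moreover
$$\min(h,H)\leq h^{1/3}H^{2/3}=O((x\log x)^{1/3}).$$
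Up to a factor $e^{o(\sqrt x)}$, only the binomial coefficients in
corollary \ref{crude} matter.

In the mixed case $r^2n=O(x)$. Hence $\min(r,n)=O(x^{1/3})$ and
$\binom{r+n}r=e^{o(\sqrt x)}$.

In the unmixed case with $\mu_2\geq36$ we have $r_i\leq\frac94\mu_i$ and
$n\mu_i\leq x/9$. So $r_in\leq x/4$. By lemma \ref{entropy} the product
of the two binomial coefficients is at most $4^{\sqrt x}$.

If $\mu_2<36$, then $V_2$ has fewer than $76$ entries, so there are
$x^{O(1)}$ choices for it. With $y=n/\sqrt x$ we have
$$\log\binom{r_1+n}{r_1}\leq\varphi(y,A_0/y)\sqrt x .$$
Now $\varphi(y,A_0/y)$ tends to $0$ as $y\to0$ and as $y\to\infty$. We
choose $C$ so that it is at most $\log4$ outside $[C^{-1},C]$. \QED

\begin{definition} Fix $x$, a pair $(G,V_2)$ satisfying (\ref{range}),
and integers $h,r$. The corresponding {\bf packet} $\mathcal P$ is the
set of equivalence classes of generating vectors $V_1$ of genus $h$ with
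$r$ branch elements, which are disjoint from $V_2$ and have area at most
$u:=4x/(n\mu_2)$.
\end{definition}

There are $e^{o(\sqrt x)}$ non empty packets. Every component with
$\chi\leq x$ of unmixed type satisfying (\ref{range}) comes from an
element of one of them.

Consider a sequence of non empty packets with $x\to\infty$. The numbers
$k,u,r,h$ are $O(\sqrt x)$. After passing to a subsequence, the
conclusions of lemma \ref{structure} hold and
$$\frac k{\sqrt x}\to\kappa,\qquad\frac u{\sqrt x}\to\omega,\qquad
\frac r{\sqrt x}\to\lambda,\qquad\frac h{\sqrt x}\to\theta .$$
Then $k/(n\mu_2)$ tends to $\rho=\kappa\omega/4$.

\begin{prop}\label{packet} In this situation
$$\limsup\frac{\log|\mathcal P|}{\sqrt x}\leq\sqrt{4\rho}\,\log4 .$$
If equality holds and $\rho>0$, then the components coming from
$\mathcal P$ have dimension $(1+o(1))\sqrt{4\rho x}$.
\end{prop}

\Proof Fix $L\geq3$ and $0<\varepsilon<1$. If $r'$ of the branch
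elements of $V_1$ have order greater than $L$, then
$$u+2\geq2h+(1-1/L)\,r'+(r-r')/2 .$$
Hence
$$r'\leq R:=\min\Bigl(r,\ \frac{2u+4-4h-r}{1-2/L}\Bigr).$$
We put $V_1$ in the form of theorem \ref{normal}. This is possible
because $G$ is generated by $76$ elements and $r=O(n)$. All branch
elements remain admissible. We count the possibilities for each part.

\begin{itemize}
\item For $U_3$ and the handles there are $e^{o(n)}$.
\item For $U_2$ there are at most
$\binom n{\lfloor\varepsilon n\rfloor}e^{\varphi(\varepsilon n,r)}$.
\item The entries of $U_1$ of order at most $L$ lie in a subset of $T$
of size $o(n)$, by lemma \ref{structure}. They give $e^{o(n)}$
possibilities.
\item The other entries of $U_1$ form a multiset of size at most $R$ in
a set with $k$ elements. They give at most $e^{\varphi(k,R)}$
possibilities.
\end{itemize}

Let $x\to\infty$, and then $\varepsilon\to0$ and $L\to\infty$. We obtain
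$$\limsup\frac{\log|\mathcal P|}{\sqrt x}\leq\varphi(\kappa,\lambda'),
\qquad\lambda'=\min(\lambda,\ 2\omega-4\theta-\lambda)\leq\omega .$$
By lemma \ref{entropy} this is at most
$\sqrt{\kappa\omega}\,\log4=\sqrt{4\rho}\,\log4$.

If $\rho>0$, equality requires $\kappa=\lambda'=\omega=\sqrt{4\rho}$.
The equation $\lambda'=\omega$ implies $\lambda=\omega$ and $\theta=0$.
Since the dimension is $3h+r+O(1)$, the last assertion follows. \QED

Propositions \ref{reduce}, \ref{packet} and \ref{ratio}, applied to the
largest packet for each $x$, give
\begin{equation}\label{upper}
N(x)\leq4^{(1+o(1))\sqrt{5x}},\qquad N_0(x)\leq4^{(1+o(1))\sqrt{4x}} .
\end{equation}

\section{Some examples attaining the bounds}

As in \cite{LP2}, we obtain many components from a single group by
varying the multiplicities of the branch elements. They are
distinguished by the following consequence of the rigidity arguments of
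\cite{cat00}.

\begin{lemma}\label{distinct} Fix $G$ and $V_2$, and consider vectors
$V_1$ disjoint from $V_2$ with more branch elements than $V_2$. The
isomorphism class of $\pi_1(S)$ determines the multiset of the conjugacy
classes of the branch elements of $V_1$ up to $2|\mathrm{Aut}(G)|$
possibilities.
\end{lemma}

\Proof The group $\pi_1(S)$ is the fibre product over $G$ of the two
orbifold groups $\Delta_1,\Delta_2$. A non trivial element of a Fuchsian
group has cyclic centralizer. So the elements of $\pi_1(S)$ with non
abelian centralizer are exactly those of $\pi_1(C_1)\cup\pi_1(C_2)$. An
isomorphism $\pi_1(S)\cong\pi_1(S')$ therefore respects this pair of
subgroups. It cannot exchange them, since the signatures differ. Hence
it induces an isomorphism $\Delta_1\cong\Delta_1'$ lying over an
automorphism of $G$. This isomorphism comes from a homeomorphism of
orbifolds (\cite{Mac}), so it permutes the classes of the loops around
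the branch points, possibly inverting all of them. \QED

Suppose now that $G$ is generated by two admissible elements, and that
more than half of its elements are admissible. Then every element of $G$
is a product of two admissible ones. Choose any multiset of size $k$
among the $k$ admissible classes, and write down representatives. Append
the two generators, and then two admissible elements which make the
total product trivial. Finally add $h$ trivial handles. This is a
generating vector $V_1$, disjoint from $V_2$, with
$$\mu_1<k+2+2h .$$
There are $\binom{2k-1}k$ initial multisets, and at most $(k+4)^4$ of
them lead to the same final one. Since $|\mathrm{Aut}(G)|\leq n^2$,
lemma \ref{distinct} shows that we obtain at least
\begin{equation}\label{lower}
\binom{2k-1}k\Big/\bigl(2n^2(k+4)^4\bigr)
\end{equation}
different fundamental groups, provided that $V_2$ has fewer than $k+4$
branch elements.

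\subsection{$G=(\ZZ/p\ZZ)^2$}

Let $p$ be the largest prime with $p^4\leq4x$, and let
$V_2=(e_1,e_2,-e_1-e_2)$, as in Beauville's example. The admissible
elements are those outside three lines. So
$k=(p-1)(p-2)\sim\sqrt{4x}$, by the prime number theorem. For large $x$
the construction applies, and we take $h=0$. Then $q=0$, $\mu_2<1$ and
$\mu_1<p^2$, whence $\chi<p^4/4\leq x$. By (\ref{lower}) we get
$4^{(1+o(1))\sqrt{4x}}$ fundamental groups.

\subsection{$G$ with centre of index $4$}

Fix $q\geq1$ and $s\geq2$. For a multiple $m$ of $2^s$, let $G$ be the
set $(\ZZ/m\ZZ)^2\times\ZZ/2\ZZ$ with the product
$$(i,j,l)(i',j',l')=(i+i',\,j+j',\,l+l'+ij').$$
It is generated by $\alpha=(1,0,0)$ and $\beta=(0,1,0)$, whose
commutator is the central involution $z=(0,0,1)$. Its order is $2m^2$.
The centre has index $4$ and all non central classes have two elements,
so $k(G)=5m^2/4$. We take $V_2=(z;\alpha,\beta)$, of area $1/2$.

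We have $(i,j,l)^2=(2i,2j,ij)$. As $4$ divides $m$, the equation $2i=0$
forces $i$ to be even. Hence $z$ is not a square. It follows that the
elements having $z$ as a power are the products of $z$ with an element
of odd order, and there are at most $m^2/4^s$ of them. So $\alpha$,
$\beta$ and more than half of all elements are admissible, and
$$\tfrac54m^2-4^{-s}m^2-1\leq k\leq\tfrac54m^2 .$$

We take $h=q-1$, and let $m$ be the largest multiple of $2^s$ with
$m^2(\frac54m^2+2q)\leq4x$. By (\ref{chi}) the surfaces have
irregularity $q$ and $\chi\leq x$. Moreover $\frac54m^2\sim\sqrt{5x}$.
Since $s$ is arbitrary, (\ref{lower}) gives at least
$4^{(1+o(1))\sqrt{5x}}$ fundamental groups.

\subsection{Proof of the main theorems}

{\em Proof of theorem \ref{count}.} The fundamental group is constant on
each component. So it suffices to combine the two examples with
(\ref{upper}). \QED

\noindent{\em Proof of theorem \ref{typical}.} Put $\rho_0=1$ in case
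1), where we only consider regular surfaces, and $\rho_0=5/4$ in case
2). Call a component {\em exceptional} if it does not have the stated
properties. By theorem \ref{count} it is enough to show that the number
$E(x)$ of exceptional components satisfies
$$\limsup\frac{\log E(x)}{\sqrt x}<\sqrt{4\rho_0}\,\log4 .$$

Suppose not. By proposition \ref{reduce} there is a sequence of packets,
with $x\to\infty$, each of which yields at least
$4^{(1+o(1))\sqrt{4\rho_0x}}$ exceptional components. Pass to a
subsequence as in section 5. Proposition \ref{packet} gives
$\rho\geq\rho_0$, and proposition \ref{ratio} gives $\rho\leq\rho_0$. So
equality holds in proposition \ref{packet}, and the dimension is
$(1+o(1))\sqrt{4\rho_0x}$. By proposition \ref{ratio}, along a further
subsequence $G$ and $V_2$ have the stated form. For large $x$ these
packets yield no exceptional component, a contradiction. \QED

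Surfaces isogenous to a product provide diffeomorphic surfaces which are
not deformation equivalent (\cite{cat03}). We end by observing that
among the regular ones this is rare.

\begin{cor} For all but an exponentially small proportion of the
components counted by $N_0(x)$, every surface which is orientedly
diffeomorphic to a member of the component belongs to it.
\end{cor}

\Proof By \cite{cat03}, such a surface lies in the given component or in
its complex conjugate. By theorem \ref{typical} we may assume that the
type is unmixed and $G$ is abelian. Both base curves are rational, so
complex conjugation replaces the entries of $V_1$ and $V_2$ by their
inverses, up to order. As inversion is an automorphism of $G$, the two
components coincide. \QED

\end{document}
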